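\documentclass[12pt,onecolumn,draftcls]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\begin{document}
\title{A Short Enumeration of Stopping Sets\\ in Product Codes with MDS Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stopping sets of a product of two MDS codes, of minimum distances
$d_1$ and $d_2$, under row-column erasure decoding. Jardel and Boutros counted
these sets up to the size $(d_1+1)(d_2+1)$ by examining each range of sizes
against each rectangular support, in four regimes of $(d_1,d_2)$. We obtain the
enumeration from one multinomial count and one linear identity. The multinomial
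count handles every support that exceeds the minimal rectangle by a single row
or a single column. The identity shows that only four further non-obvious
configurations exist, and each is counted in a few lines. The proof is
self-contained and holds for all $d_1,d_2\ge2$, without the earlier restriction
on their ratio. It also corrects four entries of the earlier enumeration.
\end{abstract}

\section{Introduction}
Storage and transmission systems often require failure probabilities far below
the reach of simulation. Their designers must then count the small patterns
that defeat the decoder. On the erasure channel, these patterns are the
stopping sets~\cite{Di2002}. For the product codes of Elias~\cite{Elias1954}
with maximum distance separable (MDS) components, stopping sets depend only on
the lengths and minimum distances of the components, and counting them is a
problem on binary matrices.

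Sendrier studied small erasure patterns of MDS-based product
codes~\cite{Sendrier1991}, Tolhuizen counted low-weight
codewords~\cite{Tolhuizen2002}, and Rosnes analyzed stopping sets for binary
components~\cite{Rosnes2008}. The closest work is that of Jardel and
Boutros~\cite{JB}; see also~\cite{JBS}. Their Theorems~2 and~3 give explicit
counts of obvious and non-obvious stopping sets of each size
$w\le(d_1+1)(d_2+1)$ when
\begin{equation}\label{eq_range}
d_1=d_2\ge2,\quad\text{or}\quad 2<d_1<d_2<3d_1-1,\quad\text{or}\quad 2=d_1<d_2<7.
\end{equation}
Similar matrices appear as stall patterns in error decoding. Holzbaur, Bartz,
and Wachter-Zeh count them numerically, by summing over all vectors of row and
column weights~\cite{Holzbaur}. Explicit counts of particular families are used
in the recent error-floor analysis of Chvanov and Malkovsky~\cite{Chvanov}. We
know of no proof of the explicit enumeration other than the case analysis of
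Jardel and Boutros.

\subsection{Paper content and structure}
The proof in~\cite{JB} first fixes the size $w$ and then tests the possible
supports. The order of the critical sizes changes with $d_2/d_1$, so the work is
repeated for $d_2=d_1$, $d_1<d_2<2d_1$, $d_2=2d_1$, and $d_2>2d_1$. We fix the
support and record two numbers: the total excess of the row weights over $d_2$,
and the total excess of the column weights over $d_1$. In these parameters the
answer has one form for all sizes and all distances, and no ordering of sizes is
needed.

Three devices are taken from~\cite{JB}: sorting stopping sets by support,
counting the non-erased positions of the support, and grouping rows by their
number of such positions. No result of~\cite{JB} is assumed. The sequence
$x_\ell$ below and its recurrence are
classical~\cite{ADG}\cite[Sec.~6.3]{Comtet}\cite{OEIS}; we reprove the
recurrence by the standard method of adding and deleting rows and columns.

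Section~\ref{sec_notation} fixes the notation, and Section~\ref{sec_stop}
contains the whole proof. Section~\ref{sec_perf} gives a numerical example.
Appendix~A matches our result with the formulas printed in~\cite{JB}. All
references to~\cite{JB} concern its arXiv version of March 2016.

\subsection{Main results}
\begin{itemize}
\item A short proof of the enumeration of stopping sets up to the size
$(d_1+1)(d_2+1)$, valid for all $d_1,d_2\ge2$. See
Lemmas~\ref{lem_thin}--\ref{lem_two} and Theorem~\ref{th_main}.
\item A longer range of sizes when $d_2>d_1+2$, with no additional work. See
Corollary~\ref{cor_more}.
\item Theorem~2 of~\cite{JB} is recovered exactly. Theorem~3 of~\cite{JB} is
incorrect as printed in four entries. It is recovered with these entries
corrected. See Appendix~A.
\end{itemize}

\section{Notation and terminology}\label{sec_notation}
A codeword of $C_P=C_1\otimes C_2$ is an $n_1\times n_2$ matrix with columns in
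the MDS code $C_1[n_1,k_1,d_1]_q$ and rows in the MDS code $C_2[n_2,k_2,d_2]_q$.
After a transposition if necessary, we assume $2\le d_1\le d_2$. The decoder
repeatedly fills any column with fewer than $d_1$ erasures and any row with
fewer than $d_2$ erasures.

The \emph{support} $\cR(\cS)$ of a set $\cS$ of positions is the rectangle
formed by the rows and the columns that meet $\cS$. The positions of
$\cR(\cS)\setminus\cS$ are called \emph{holes}. The set $\cS$ is \emph{obvious}
if it has no hole. For integers $a,b\ge0$, a rectangle has \emph{type} $(a,b)$
if its height and width are
\[
\ell_1=d_1+a,\qquad \ell_2=d_2+b.
\]
The number of rectangles of this type is
\[
B_{a,b}=\binom{n_1}{d_1+a}\binom{n_2}{d_2+b}.
\]

\section{Stopping sets for MDS components}\label{sec_stop}
\subsection{Definition and excess parameters}
\begin{definition}\label{def_stop}
A non-empty set $\cS$ of positions is a \emph{stopping set} if it has at least
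$d_2$ elements in each row that it meets, and at least $d_1$ elements in each
column that it meets. The number of stopping sets of size $w$ is $\tau_w$.
\end{definition}

These are the type-II stopping sets counted in~\cite{JB}. One may equivalently
ask that each non-empty row and column of $\cS$ be the support of a component
subcode. Indeed, in an MDS code any $d=n-k+1$ positions support a codeword,
because the corresponding columns of a parity-check matrix are dependent. So
the supports of non-zero subcodes are exactly the sets of at least $d$
positions.

Let $N_{a,b}(w)$ be the number of stopping sets of size $w$ whose support is a
given rectangle of type $(a,b)$. By Definition~\ref{def_stop}, it is the number
of ways to place $\ell_1\ell_2-w$ holes in the rectangle with
\begin{equation}\label{eq_rule}
\text{at most $b$ holes in each row and at most $a$ holes in each column.}
\end{equation}
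Define the \emph{row excess} and the \emph{column excess} by
\begin{equation}\label{eq_uv}
u=w-\ell_1d_2,\qquad v=w-\ell_2d_1.
\end{equation}
A row with $i$ holes has weight $d_2+b-i$, so it contributes $b-i$ to $u$.
Likewise, a column with $j$ holes contributes $a-j$ to $v$. In particular,
$N_{a,b}(w)=0$ unless $u,v\ge0$.

\subsection{Enumeration}
For non-negative integers $m,n,u,v$ and $b\ge1$, put
\begin{equation}\label{eq_F}
F_b(m,n;u,v)=
\sum_{\substack{r_0+r_1+\dots+r_b=m\\ br_0+(b-1)r_1+\dots+r_{b-1}=u}}
\frac{m!}{r_0!\,r_1!\cdots r_b!}\cdot
\frac{n!}{v!\,(1!)^{r_1}(2!)^{r_2}\cdots(b!)^{r_b}},
\end{equation}
where the $r_i$ are non-negative integers.

\begin{lemma}\label{lem_thin}
Let $a,b\ge1$ and $u,v\ge0$. If $a=1$, then $N_{a,b}(w)=F_b(\ell_1,\ell_2;u,v)$.
If $b=1$, then $N_{a,b}(w)=F_a(\ell_2,\ell_1;v,u)$.
\end{lemma}
\begin{IEEEproof}
Let $a=1$, and let $r_i$ be the number of rows with $i$ holes. The conditions
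under the sum in~(\ref{eq_F}) say that there are $\ell_1$ rows and that the row
excess is $u$. The first factor counts the ways to decide which rows receive $i$
holes, for every $i$. Each column has at most one hole, and exactly $v$ columns
have none. Placing the holes therefore means splitting the $\ell_2$ columns into
one block of prescribed size for each row and a remaining block of size $v$.
The second factor counts these splittings. For $b=1$, exchange rows and columns.
\end{IEEEproof}

The next lemma is the only place where the upper bound on $w$ is used.

\begin{lemma}\label{lem_thick}
Let $a,b\ge2$, $u,v\ge0$, and $w\le(d_1+1)(d_2+1)$. Then the parameters are
those of one of the four lines of Table~\ref{tab_four}.
\end{lemma}
\begin{IEEEproof}
Put $t=(d_1+1)(d_2+1)-w$. From~(\ref{eq_uv}) we get $v-u=ad_2-bd_1$ and
\begin{equation}\label{eq_key}
u+v+2t+(a-2)d_2+(b-2)d_1=2.
\end{equation}
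All five terms on the left are non-negative integers.

If $a=b=2$, then $u+v+2t=2$ and $v-u=2(d_2-d_1)\ge0$. Hence $(u,v,t)$ is
$(0,0,1)$, $(1,1,0)$, or $(0,2,0)$. These are lines 1--3.

Otherwise one of the last two terms is positive. Since $d_1,d_2\ge2$, it equals
$2$ and all other terms vanish. Then $ad_2=bd_1$, so $b\ge a$. Thus
$(a,b)=(2,3)$, $d_1=2$, and $d_2=3$. This is line~4.
\end{IEEEproof}

\begin{table}[!ht]
\centering
\begin{tabular}{|c|c|c|c|c||c|}
\hline
Line & Distances & $(a,b)$ & $w$ & $(u,v)$ & $N_{a,b}(w)$\\ \hline\hline
1 & $d_1=d_2=d$ & $(2,2)$ & $d(d+2)$ & $(0,0)$ & $x_{d+2}$\\ \hline
2 & $d_1=d_2=d$ & $(2,2)$ & $(d+1)^2$ & $(1,1)$ & $y_{d+2}=2x_{d+3}/(d+3)$\\ \hline
3 & $d_2=d_1+1$ & $(2,2)$ & $(d_1+1)(d_2+1)$ & $(0,2)$ &
$x_{d_1+3}+(d_1+3)x_{d_1+2}$\\ \hline
4 & $d_1=2$, $d_2=3$ & $(2,3)$ & $12$ & $(0,0)$ & $1860$\\ \hline
\end{tabular}
\caption{The four configurations with $a,b\ge2$. The last column is established
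in Theorem~\ref{th_main}.}\label{tab_four}
\end{table}

Consider now arrays in which every row and every column has two holes, except
for certain \emph{short} rows or columns, which have one. We denote by
\begin{itemize}
\item $x_\ell$ the number of $\ell\times\ell$ arrays with no short row or
column, so that $x_0=1$ and $x_1=0$;
\item $y_\ell$ the number of $\ell\times\ell$ arrays with one short row and one
short column;
\item $z_\ell$ the number of $\ell\times(\ell+1)$ arrays with two short columns
and no short row.
\end{itemize}

\begin{lemma}\label{lem_two}
For $\ell\ge1$,
\begin{equation}\label{eq_xyz}
z_\ell=x_{\ell+1},\qquad (\ell+1)y_\ell=2z_\ell,\qquad
y_\ell=2\ell x_\ell+\ell^2x_{\ell-1}.
\end{equation}
Consequently,
\begin{equation}\label{eq_rec}
x_{\ell+1}=\binom{\ell+1}{2}\,(2x_\ell+\ell x_{\ell-1}).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Each equality in~(\ref{eq_xyz}) comes from a reversible operation.
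\begin{itemize}
\item Append to a $z_\ell$-array a last row with holes in the two short
columns. This gives an arbitrary $x_{\ell+1}$-array.
\item Insert into a $y_\ell$-array, at any of $\ell+1$ places, a column whose
only hole is in the short row. This gives an arbitrary $z_\ell$-array with one
of its two short columns marked.
\item In a $y_\ell$-array, look at the position where the short row and the
short column cross. If it is not a hole, make it one. This gives an arbitrary
$x_\ell$-array with one of its $2\ell$ holes marked. If it is a hole, delete its
row and its column. This gives an arbitrary $x_{\ell-1}$-array together with one
of $\ell^2$ positions.
\end{itemize}
Eliminating $y_\ell$ and $z_\ell$ gives~(\ref{eq_rec}).
\end{IEEEproof}

The recurrence gives $x_2,\dots,x_6=1,6,90,2040,67950$.

\begin{theorem}\label{th_main}
Let $C_P=C_1\otimes C_2$ have MDS components with $2\le d_1\le d_2$, and let
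$w\le(d_1+1)(d_2+1)$. Then
\begin{equation}\label{eq_tau}
\tau_w=\sum_{a,b}N_{a,b}(w)\binom{n_1}{d_1+a}\binom{n_2}{d_2+b},
\end{equation}
where the sum is over the pairs $a,b\ge0$ for which $u$ and $v$
in~(\ref{eq_uv}) are non-negative. The coefficients are as follows.
\begin{itemize}
\item For $\min(a,b)=0$, $N_{a,b}(w)$ is $1$ if $w=\ell_1\ell_2$, and $0$
otherwise.
\item For $\min(a,b)=1$, $N_{a,b}(w)$ is $F_b(\ell_1,\ell_2;u,v)$ if $a=1$, and
$F_a(\ell_2,\ell_1;v,u)$ if $b=1$.
\item For $\min(a,b)\ge2$, the only terms are the four in Table~\ref{tab_four},
where $x_\ell$ is given by~(\ref{eq_rec}).
\end{itemize}
The terms with $\ell_1\ell_2=w$ count the obvious stopping sets, and the other
terms count the non-obvious ones.
\end{theorem}
\begin{IEEEproof}
Sorting stopping sets by support gives~(\ref{eq_tau}) and the last assertion.
If $a=0$ or $b=0$, rule~(\ref{eq_rule}) allows no hole. The second item is
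Lemma~\ref{lem_thin}. By Lemma~\ref{lem_thick}, it remains to justify the last
column of Table~\ref{tab_four}. Put $\ell=d_1+2$.
\begin{itemize}
\item \emph{Lines 1 and 2.} The rectangle is $\ell\times\ell$ and $a=b=2$. The
conditions $(u,v)=(0,0)$ and $(u,v)=(1,1)$ are the definitions of $x_\ell$ and
$y_\ell$. By Lemma~\ref{lem_two}, $y_\ell=2x_{\ell+1}/(\ell+1)$.
\item \emph{Line 3.} The rectangle is $\ell\times(\ell+1)$ and every row has two
holes. Since $v=2$, either two columns are short or one column has no hole, and
all other columns have two holes. The count is
$z_\ell+(\ell+1)x_\ell=x_{\ell+1}+(\ell+1)x_\ell$.
\item \emph{Line 4.} The rectangle is $4\times6$, with three holes per row and
two per column. Let $m_{ij}$ be the number of columns whose holes are in rows
$i$ and $j$. Rows 1 and 2 together have as many holes as rows 3 and 4, so
$m_{12}=m_{34}$. Likewise $m_{13}=m_{24}$ and $m_{14}=m_{23}$. Given these
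equalities, every row has $m_{12}+m_{13}+m_{14}$ holes. The count is therefore
\[
\sum_{i+j+k=3}\frac{6!}{(i!\,j!\,k!)^2}=3\cdot20+6\cdot180+720=1860.
\]
\end{itemize}
This completes the enumeration.
\end{IEEEproof}

\begin{corollary}\label{cor_more}
For every $w<(d_1+2)d_2$, the first two items of Theorem~\ref{th_main} give all
the terms of $\tau_w$.
\end{corollary}
\begin{IEEEproof}
These two items were proved without a bound on $w$, and $a\ge2$ would give
$u<0$.
\end{IEEEproof}

\section{Performance with independent erasures}\label{sec_perf}
When the decoder fails, the remaining erasures form a stopping set. If symbols
are erased independently with probability $\epsilon$, the word failure
probability is thus at most $\sum_w\tau_w\epsilon^w$, as in~\cite{JB}.
Theorem~\ref{th_main} gives the leading coefficients of this bound.

\begin{example}
For the $[12,10,3]_q^{\otimes2}$ code, the non-zero coefficients up to $w=16$
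are
\begin{align*}
\tau_9&=B_{0,0}=48400,\\
\tau_{12}&=2B_{0,1}+24B_{1,1}=6098400,\\
\tau_{13}&=96B_{1,1}=23522400,\\
\tau_{14}&=72B_{1,1}=17641800,\\
\tau_{15}&=2B_{0,2}+16B_{1,1}+2\cdot600B_{1,2}+2040B_{2,2}=1754335440,\\
\tau_{16}&=B_{1,1}+2\cdot1020B_{1,2}+22650B_{2,2}=15007536225.
\end{align*}
The first five values agree with~\cite[Sec.~VI-B]{JB}. The last agrees
with~\cite[Th.~2]{JB}, although a different number is printed
in~\cite[Sec.~VI-B]{JB}.
\end{example}

\section{Conclusions}
Up to the size $(d_1+1)(d_2+1)$, the non-obvious stopping sets of an MDS-based
product code are counted by the single expression~(\ref{eq_F}), apart from the
four configurations isolated by~(\ref{eq_key}). The ratio $d_2/d_1$ affects
which terms are present, but it does not affect their form. This is why neither
a division into regimes nor an upper bound on the ratio is required.

\section*{Appendix A\\ Comparison with the enumeration of Jardel and Boutros}
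This appendix is not used in the proof of Theorem~\ref{th_main}. It lists the
substitutions that turn that theorem into Theorems~2 and~3 of~\cite{JB}. We
assume~(\ref{eq_range}) and $w\le(d_1+1)(d_2+1)$.

\subsection*{A. The printed formulas}
The obvious sets are read from the factorizations $w=(d_1+a)(d_2+b)$. For
$w<(d_1+1)d_2$, the condition $u\ge0$ forces $a=0$, so there are no other
stopping sets.

For $w\ge(d_1+1)d_2$ and $a=1$, we have $u=w-(d_1+1)d_2$ and
$v=w-d_1(d_2+b)$. With $t=(d_1+1)(d_2+1)-w$, formula~(\ref{eq_F}) reads
\begin{align*}
N_{1,1}&=t!\binom{d_1+1}{t}\binom{d_2+1}{t},\\
N_{1,2}&=\sum_{2r_0+r_1=u}\binom{d_1+1}{r_0}\binom{d_1+1-r_0}{r_1}
\frac{(d_2+2)!}{2^{r_2}\,v!},\\
N_{1,3}&=\sum_{3r_0+2r_1+r_2=u}\binom{d_1+1}{r_0}\binom{d_1+1-r_0}{r_1}
\binom{d_1+1-r_0-r_1}{r_2}\frac{(d_2+3)!}{2^{r_2}6^{r_3}\,v!}.
\end{align*}
In each sum the last $r_i$ is fixed by $\sum_ir_i=d_1+1$. Inserting the values
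of Table~\ref{tab_subst} gives the coefficients of $B_{1,1}$, $B_{1,2}$, and
$B_{1,3}$ in~\cite{JB}, subject to the corrections in part~C below.

\begin{table}[!ht]
\centering\footnotesize
\begin{tabular}{|l|l|c|c|c|c|}
\hline
In~\cite{JB} & $w$ & $t$ & $u$ & $v$ for $b=2$ & $v$ for $b=3$\\ \hline\hline
Th.~2 & $d(d+1)+\lambda$, $0\le\lambda<d$ & $d+1-\lambda$ & $\lambda$ & -- & --\\
$d_1=d_2=d$ & $d(d+2)$ & $1$ & $d$ & $0$ & --\\
 & $(d+1)^2$ & $0$ & $d+1$ & $1$ & --\\ \hline
Th.~3, A & $(d_1+1)d_2+\lambda$, $0\le\lambda<2d_1-d_2$ & $d_1+1-\lambda$
 & $\lambda$ & -- & --\\
$d_2<2d_1$ & $d_1(d_2+2)+\lambda$, $0\le\lambda\le d_2-d_1$
 & $d_2-d_1+1-\lambda$ & $2d_1-d_2+\lambda$ & $\lambda$ & --\\
 & $(d_1+1)(d_2+1)$ & $0$ & $d_1+1$ & $d_2-d_1+1$ & $0$ if $d_2=2d_1-1$\\ \hline
Th.~3, B & $(d_1+1)d_2+\lambda$, $0\le\lambda<d_1$ & $d_1+1-\lambda$
 & $\lambda$ & $\lambda$ & --\\
$d_2=2d_1$ & $d_1(d_2+3)$ & $1$ & $d_1$ & $d_1$ & $0$\\
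 & $(d_1+1)(d_2+1)$ & $0$ & $d_1+1$ & $d_1+1$ & $1$\\ \hline
Th.~3, C & $(d_1+1)d_2+\lambda$, $0\le\lambda<3d_1-d_2$ & $d_1+1-\lambda$
 & $\lambda$ & $d_2-2d_1+\lambda$ & --\\
$d_2>2d_1$ & $d_1(d_2+3)+\lambda$, $0\le\lambda\le d_2-2d_1$
 & $d_2-2d_1+1-\lambda$ & $3d_1-d_2+\lambda$ & $d_1+\lambda$ & $\lambda$\\
 & $(d_1+1)(d_2+1)$ & $0$ & $d_1+1$ & $d_2-d_1+1$ & $d_2-2d_1+1$\\ \hline
\end{tabular}
\caption{Parameters of the types $(1,b)$. A dash means $v<0$, so the term is
absent.}\label{tab_subst}
\end{table}

The remaining non-obvious terms are the following.
\begin{itemize}
\item A type $(a,1)$ with $a\ge2$ has $u=d_1+1-(a-1)d_2-t$, so it requires $a=2$
and $d_2\le d_1+1$. If $d_2=d_1$, then $N_{2,1}=N_{1,2}$. If $d_2=d_1+1$, then
$t=0$ and $N_{2,1}=F_2(d_2+1,d_1+2;d_2+1,0)$, which is the sum over
$2r_0+r_1=d_2+1$ in Case~A.
\item A type $(1,b)$ with $b\ge4$ has $v=d_2+1-(b-1)d_1-t$.
Under~(\ref{eq_range}), it requires $b=4$, $d_1=2$, and $d_2\in\{5,6\}$. The
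numerical constants of Case~C, the first of which has type $(1,3)$, are
\begin{align*}
d_2=6:\quad N_{1,3}(18)&=9!/(3!)^3=1680,\\
d_2=5:\quad N_{1,4}(18)&=1680+6\cdot1260+3\cdot630=11130,\\
d_2=6:\quad N_{1,4}(20)&=3\cdot4200+3\cdot3150=22050,\\
d_2=6:\quad N_{1,4}(21)&=10\cdot11130=111300.
\end{align*}
\item Lines 1, 2, and 4 of Table~\ref{tab_four} appear unchanged in~\cite{JB}.
Line~3 appears as $(d_2+2)(x_{d_1+2}+y_{d_1+2}/2)$, which is the same number
by~(\ref{eq_xyz}).
\end{itemize}

\subsection*{B. The printed expressions for $x_\ell$ and $y_\ell$}
Let $f(s)=\sum_\ell x_\ell s^\ell/(\ell!)^2$. Recurrence~(\ref{eq_rec}) says that
$(1-s)f'(s)=sf(s)/2$. Hence $f(s)=\exp\bigl(\sum_{k\ge2}s^k/(2k)\bigr)$, and
\[
x_\ell=(\ell!)^2\sum_{2g_2+3g_3+\dots=\ell}\ \prod_{k\ge2}
\frac{1}{g_k!\,(2k)^{g_k}}.
\]
This is the sum over special partitions in~\cite[Lemma~3]{JB}. Applying
(\ref{eq_rec}) to $x_\ell$ in the third equality of~(\ref{eq_xyz}) gives
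$y_\ell=\ell^2\bigl((2\ell-1)x_{\ell-1}+(\ell-1)^2x_{\ell-2}\bigr)$, which
is~\cite[Lemma~4]{JB}.

\subsection*{C. Corrections to Theorem 3 of~\cite{JB}}
\begin{enumerate}
\item \emph{Case A, $d_1(d_2+2)<w<(d_1+1)(d_2+1)$.} The exponent is
$r_2=d_1+1-r_0-r_1=r_0+d_2-d_1+1-\lambda$. The printed value
$r_0+\lambda-d_1-1$ is not a number of rows; it is negative for
$(d_1,d_2)=(2,3)$.
\item \emph{Case C, $w=d_1(d_2+3)$.} The indicator that excludes
$(d_1,d_2)=(2,5)$ must be removed. A $3\times6$ rectangle with two holes, in
different rows and different columns, is a non-obvious stopping set of
size~$16$.
\item \emph{Case C, $d_1(d_2+3)<w<(d_1+1)(d_2+1)$.} The term with coefficient
$22050$ belongs to $w=20$ only, as the appendix of~\cite{JB} indicates. It
cannot occur at $w=19$, since ten columns need at least twenty erasures.
\item \emph{Case C, $w=(d_1+1)(d_2+1)$.} The printed coefficient
$(d_1+1)!\binom{d_2+2}{d_1+1}$ of $B_{1,2}$ is only the term $r_0=0$ of
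$N_{1,2}$. It omits the patterns with two holes in a row. For
$(d_1,d_2)=(2,5)$, the correct coefficient is $\binom73(3^3-3)=840$, not $210$.
\end{enumerate}
Finally, when $d_1=2$, two entries of Case~C can describe the same size. Their
obvious counts must then be added and their non-obvious count taken once. The
entry $w=d_1(d_2+4)$ lies within the stated range of sizes only for $d_1=2$.

\begin{thebibliography}{99}
\bibitem{Di2002} C.~Di, D.~Proietti, I.~E. Telatar, T.~J. Richardson, and
R.~L. Urbanke, ``Finite-length analysis of low-density parity-check codes on the
binary erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~6, 2002.
\bibitem{Elias1954} P.~Elias, ``Error-free coding,'' \emph{IRE Trans. Inf.
Theory}, vol.~4, no.~4, 1954.
\bibitem{Sendrier1991} N.~Sendrier, \emph{Codes correcteurs d'erreurs \`a haut
pouvoir de correction}, Ph.D. thesis, Universit\'e Paris~6, 1991.
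\bibitem{Tolhuizen2002} L.~M.~G.~M. Tolhuizen, ``More results on the weight
enumerator of product codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~9,
2002.
\bibitem{Rosnes2008} E.~Rosnes, ``Stopping set analysis of iterative row-column
decoding of product codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~4,
2008.
\bibitem{JB} F.~Jardel and J.~J. Boutros, ``Edge coloring and stopping sets
analysis in product codes with MDS components,'' arXiv:1603.01468, Mar. 2016.
\bibitem{JBS} F.~Jardel, J.~J. Boutros, and M.~Sarkiss, ``Stopping sets for
MDS-based product codes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016.
\bibitem{Holzbaur} L.~Holzbaur, H.~Bartz, and A.~Wachter-Zeh, ``Improved
decoding and error floor analysis of staircase codes,'' arXiv:1704.01893, 2017.
\bibitem{Chvanov} A.~Chvanov and N.~Malkovsky, ``Anchored iterative decoding of
Reed--Solomon product codes for high-rate magnetic tape storage,''
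arXiv:2611.09366, 2026.
\bibitem{ADG} H.~Anand, V.~C. Dumir, and H.~Gupta, ``A combinatorial
distribution problem,'' \emph{Duke Math. J.}, vol.~33, 1966.
\bibitem{Comtet} L.~Comtet, \emph{Advanced Combinatorics}. Reidel, 1974.
\bibitem{OEIS} \emph{The On-Line Encyclopedia of Integer Sequences}, sequence
A001499.
\end{thebibliography}
\end{document}
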